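\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\pb}{\mathbf{p}}
\DeclareMathOperator{\Div}{div}

\title{On the Sharp Deformation Stability of the\\ Nonwindowed Scattering Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

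\begin{document}
\maketitle

\begin{abstract}
We study the $m$-layer nonwindowed wavelet scattering transforms of Chua, Hirn, and Little. For $1<q\le 2$, we prove that they are Lipschitz continuous to the action of deformations that are merely Lipschitz, with a bound linear in $\|D\tau\|_\infty$. For $q=2$, Littlewood-Paley wavelets with real Fourier transform, and $C^2$ deformations, we lower the growth of the stability constant from $m$ to $\sqrt m$, and we prove that $\sqrt m$ is optimal. We also settle the case $q=1$. For Mallat's windowed transform, we obtain stability at the Lipschitz endpoint and disprove the uniform $\Lb^2$ estimate proposed by Nicola and Trapasso.
\end{abstract}

\section{Introduction}

Convolutional neural networks are expected to give similar outputs on an image and on a slightly warped copy of it. How this robustness depends on the smoothness of the warp and on the depth of the network is hard to determine when the filters are learned. The scattering transform of Mallat \cite{mallat} uses wavelets as its filters, which turns both questions into problems in harmonic analysis.

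We begin by recalling the construction. Let $(\psi_\lambda)_{\lambda\in\Lambda}$ be the dilations, and possibly rotations, of a wavelet on $\R^n$. For a path $p=(\lambda_1,\dots,\lambda_m)$, put
\[
U[\lambda]f=|f*\psi_\lambda|,\qquad U[p]f=U[\lambda_m]\cdots U[\lambda_1]f .
\]
The windowed transform $S_J$ of \cite{mallat} averages each $U[p]f$ at scale $2^J$. Motivated by quantum energy regression \cite{hmp}, Chua, Hirn, and Little \cite{chl} studied the translation invariant coefficients
\[
S_q^mf(p)=\|U[p]f\|_q,\qquad p\in\Lambda^m,\quad 1\le q\le2 .
\]
Let $L_\tau f(x)=f(x-\tau(x))$ and $\|\Delta\tau\|_\infty=\sup_{x,y}|\tau(x)-\tau(y)|$. Their main result \cite[Theorems 16 and 21, Corollary 22]{chl} states that for $1<q\le2$ and $\tau\in C^2$ with $\|D\tau\|_\infty<\frac1{2n}$,
\begin{equation}\label{eq:chl}
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\Lambda^m)}\le C_{m,q}\left(\|D\tau\|_\infty+\mathcal K(\tau)^{1-\delta}\right)\|f\|_q ,
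\end{equation}
where
\[
\mathcal K(\tau)=\|D\tau\|_\infty\left(\log\frac{\|\Delta\tau\|_\infty}{\|D\tau\|_\infty}\vee1\right)+\|D^2\tau\|_\infty .
\]
Here $\delta=0$ if $q=2$, and $0<\delta<1$ if $q<2$. The case $q=1$ was left open. When $q=2$ and the wavelet transform is an isometry, their proof gives a constant of order $m$. The same linear growth appears in \cite{mallat,bietti}.

Nicola and Trapasso \cite{nt} weakened the regularity required in Mallat's theorem for $S_J$ from $C^2$ to $C^{1+\alpha}$. They left the Lipschitz endpoint open, and proposed as the expected bound
\begin{equation}\label{eq:ideal}
\|S_JL_\tau f-S_Jf\|\le C\left(2^{-J}\|\tau\|_\infty+\|D\tau\|_\infty\right)\|f\|_2 .
\end{equation}
Under an energy decay hypothesis, they proved \eqref{eq:ideal} for $f$ of bandwidth $R$, up to a loss of an arbitrarily small power of $1+2^JR$. More recently, Getter and Trapasso \cite{gt} found the sharp Sobolev threshold for the stability of planar wave packet scattering, and Chung \cite{chung} treated a network built from random dyadic shifts.

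Stability at large depth is tied to the decay of energy across layers. Waldspurger \cite{wald} proved exponential decay for regular signals when $n=1$. F\"uhr and Getter \cite{fg} obtained fast decay in higher dimensions under conditions on the frequency supports, and showed that no rate holds on all of $\Lb^2$. Getter \cite{getter} proved polynomial decay for Sobolev signals and arbitrary Parseval filter banks.

Several of our tools come from earlier work. In Section 3 we differentiate along the deformation to reach a commutator with a Lipschitz vector field, as is done in \cite{gt}; the $\Lb^2$ case of Proposition \ref{prop:comm} is the wavelet counterpart of the commutator estimate there. We bound this commutator with a $T(1)$ theorem, as is done for a first order term in \cite{chung}; see \cite{dgtz} for a related square function. The positivity and monotonicity of autocorrelations used in Section 4 are the basis of \cite{getter}. Finally, the principle that errors add in squares when they are orthogonal to the range of an isometry is familiar from quantum channel estimation \cite{fi}.

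The paper is arranged as follows. Section 2 fixes notation, and Section 3 contains the commutator estimate. Section 4 shows that scattering energy spends a bounded number of layers in each octave. Section 5 gives a lower bound for dilations, and Section 6 gives the upper bounds for general deformations. Section 7 treats rotations and the windowed transform. The main results are these.
\begin{itemize}
\item For $1<q\le2$, the whole bracket in \eqref{eq:chl} can be replaced by $\|D\tau\|_\infty$, and $\tau$ need only be Lipschitz (Theorem \ref{thm:lip}).
\item For $q=2$ and Littlewood-Paley wavelets with real Fourier transform, \eqref{eq:chl} holds with constant $C\sqrt m$ and a smaller, scale invariant cost (Theorem \ref{thm:depth}). No Littlewood-Paley wavelet in our class has a better rate (Theorem \ref{thm:lower}).
\item For $q=1$, stability fails for $L_\tau$ and holds, in a suitable norm, for the mass preserving action (Theorem \ref{thm:one}).
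\item Mallat's stability theorem holds for Lipschitz $\tau$. The estimate \eqref{eq:ideal} is false even for smooth $\tau$, but it holds in every dimension with a loss of $\log(e+2^JR)$ (Theorem \ref{thm:window}). The last statement rests on exponential energy decay for wavelets with no analyticity or support condition (Corollary \ref{cor:decay}).
\end{itemize}

\section{Notation and Basic Properties}

Unless indicated otherwise, constants depend only on $n$ and the wavelets. In particular, they do not depend on $m$, $f$, or $\tau$.

\subsection{Function Spaces and Deformations}

We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. The Hardy space is $\Hb^1$, and Sobolev spaces are written $W^{1,q}$ and $\dot H^s$. Put $\Xb^q=\Lb^q(\R^n)$ for $1<q\le2$ and $\Xb^1=\Hb^1(\R^n)$. The operator $P_j$ is the Fourier projection onto $\mathcal A_j=\{2^j\le|\xi|<2^{j+1}\}$. The autocorrelation of $g\in\Lb^2$ is
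\[
R_g(h)=\operatorname{Re}\int g(x+h)\overline{g(x)}\,dx=(2\pi)^{-n}\int\cos(h\cdot\xi)\,|\widehat g(\xi)|^2\,d\xi .
\]

Throughout, $\tau:\R^n\to\R^n$ has Lipschitz constant $\eps=\|D\tau\|_\infty\le\frac12$. Then $\mathrm{id}-\tau$ is a bi-Lipschitz bijection, and its Jacobian $\Jc=\det(I-D\tau)$ satisfies $\Jc\ge2^{-n}$ and $|\Jc-1|\le C\eps$. Hence
\begin{equation}\label{eq:norm}
\big|\,\|L_\tau g\|_q-\|g\|_q\big|\le C\eps\|g\|_q,\qquad1\le q\le2 .
\end{equation}
The mass preserving action is $\tL_\tau f=\Jc\cdot L_\tau f$. On $\Lb^2$ we have $L_\tau^*=\tL_\tau^{-1}$. The operators $\tL_\tau^{\pm1}$ are isometries of $\Lb^1$ that preserve integrals. They map atoms to bounded multiples of atoms, so they are uniformly bounded on $\Hb^1$. Both actions commute with the modulus.

\subsection{Wavelets}

Let $(G,\mu)$ be a measure space with $0<\mu(G)<\infty$. Let $(\psi^r)_{r\in G}$ be a measurable family of nonzero $C^2$ functions with
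\begin{equation}\label{eq:decay}
\int\psi^r=0,\qquad|D^\alpha\psi^r(x)|\le A(1+|x|)^{-n-3}\quad\text{for }|\alpha|\le2 .
\end{equation}
This is the hypothesis under which \eqref{eq:chl} is proved, and it is always in force. It implies $|\widehat{\psi^r}(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. One may take $G$ to be a point or a group of rotations.

The scale $t$ ranges over $(0,\infty)$ with measure $dt/t$, or over $2^{\Z}$ with counting measure. Our proofs cover both cases. Let $\Lambda$ be the set of pairs $\lambda=(t,r)$ with the product measure $d\lambda$, and define
\[
\psi_\lambda(x)=t^{-n}\psi^r(x/t),\qquad W_\lambda f=f*\psi_\lambda,\qquad B_R=\{\lambda:R^{-1}\le t\le R\}.
\]
The continuous transform in \cite{chl} uses $t^{-n/2}\psi(x/t)$ and $dt/t^{n+1}$, which gives the same scattering norms by homogeneity.

We call the family \emph{Littlewood-Paley} if
\begin{equation}\label{eq:LP}
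\int_\Lambda|\widehat\psi_\lambda(\xi)|^2\,d\lambda=1\qquad\text{for all }\xi\ne0 .
\end{equation}
In that case we fix a band $B=B_{R_0}$ and put $\rho=\int_BR_{\psi_\lambda}\,d\lambda$, so that
\[
\widehat\rho(\xi)=\frac12\int_B\left(|\widehat\psi_\lambda(\xi)|^2+|\widehat\psi_\lambda(-\xi)|^2\right)d\lambda .
\]
Taking $R_0$ large, we have
\begin{equation}\label{eq:rho}
\widehat\rho\ge\tfrac12\text{ on }\mathcal A_0,\qquad0\le\widehat\rho(\xi)\le C\min(|\xi|^2,|\xi|^{-2}),\qquad\int|\rho(h)|(1+|h|)^2\,dh<\infty .
\end{equation}

\begin{remark}
For real signals, \cite{mallat,nt} impose \eqref{eq:LP} only after averaging over $\pm\xi$. Replacing each $\psi^r$ by the pair $\psi^r/\sqrt2$, $\overline{\psi^r}/\sqrt2$ gives \eqref{eq:LP} and changes no $\Lb^2$ scattering distance between real signals. That setting is therefore included.
\end{remark}

\subsection{Operator Valued Spaces}

For a family $F=(F_p)_{p\in\Lambda^k}$ of functions on $\R^n$, set
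\[
\|F\|_{2,q}=\left(\int_{\Lambda^k}\|F_p\|_q^2\,dp\right)^{1/2}.
\]
Operators act on families componentwise. We write $Wf=(W_\lambda f)_{\lambda\in\Lambda}$ and $U^kf=(U[p]f)_{p\in\Lambda^k}$, with $U^0f=f$. Under \eqref{eq:LP}, $W$ is an isometry for $q=2$, and
\begin{equation}\label{eq:energy}
\|S_2^mf\|_{\Lb^2(\Lambda^m)}=\|U^mf\|_{2,2}=\|f\|_2 .
\end{equation}
We need one classical result.

\begin{lemma}[\cite{cj,fs,gr}]\label{lem:T1}
Let $\theta_\lambda f(x)=\int k_\lambda(x,y)f(y)\,dy$, where $k_\lambda$ is locally Lipschitz and
\[
|k_\lambda(x,y)|+t|\nabla_{x,y}k_\lambda(x,y)|\le t^{-n}(1+|x-y|/t)^{-n-2}.
\]
Suppose that $\theta_\lambda1=\psi_\lambda*b$ with $\|b\|_\infty\le1$. Then for $1\le q\le2$,
\[
\|\theta f\|_{2,q}\le\left\|\left(\int_\Lambda|\theta_\lambda f|^2\,d\lambda\right)^{1/2}\right\|_q\le C_q\|f\|_{\Xb^q}.
\]
\end{lemma}

The first inequality is Minkowski's. For each $r$, the function $|\psi_\lambda*b|^2$ defines a Carleson measure \cite{fs}, so the case $q=2$ is the $T(1)$ theorem for square functions \cite{cj}. (For dyadic scales, extend $k_\lambda$ to be constant on $2^j\le t<2^{j+1}$.) Since $\|\nabla_yk_\lambda(x,y)\|_{\Lb^2(\Lambda)}\le C|x-y|^{-n-1}$, the other cases follow from vector valued Calder\'on-Zygmund theory \cite[Chapter V]{gr}.

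With $b=0$, the lemma shows that the best constant $M_q$ in $\|Wf\|_{2,q}\le M_q\|f\|_{\Xb^q}$ is finite. Under \eqref{eq:LP}, $M_2=1$.

\section{The Wavelet Commutator is a Bounded Operator}

For a Lipschitz vector field $v$, define
\[
\theta^v_\lambda f(x)=\int(v(x)-v(y))\cdot\nabla\psi_\lambda(x-y)f(y)\,dy,\qquad\Gamma^v_\lambda f=\theta_\lambda^vf+W_\lambda(f\Div v).
\]
If $v$ is bounded and $f\in W^{1,2}$, integration by parts gives $\Gamma_\lambda^vf=[v\cdot\nabla,W_\lambda]f$.

\begin{lemma}\label{lem:field}
For $1\le q\le2$,
\[
\|\theta^vf\|_{2,q}\le C_q\|Dv\|_\infty\|f\|_{\Xb^q},\qquad\|\theta_\lambda^vf\|_q+t\|\nabla\theta_\lambda^vf\|_q\le C\|Dv\|_\infty\|f\|_q .
\]
When $q=2$, the same bounds hold for $\Gamma^v$.
\end{lemma}

\begin{proof}
By \eqref{eq:decay} and $|v(x)-v(y)|\le\|Dv\|_\infty|x-y|$, the kernel of $\theta^v_\lambda$ satisfies the bound in Lemma \ref{lem:T1} up to the factor $C\|Dv\|_\infty$. Young's inequality gives the second estimate. Integration by parts gives $\theta_\lambda^v1=-\psi_\lambda*\Div v$, so Lemma \ref{lem:T1} gives the first. The extra term in $\Gamma^v$ is controlled by $\|f\Div v\|_2\le n\|Dv\|_\infty\|f\|_2$.
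\end{proof}

For $0\le s\le1$, we will write
\[
\gamma_s=\mathrm{id}-s\tau,\qquad L_s=L_{s\tau},\qquad\tL_s=\tL_{s\tau},\qquad v_s=-\tau\circ\gamma_s^{-1}.
\]
Then $\partial_s\gamma_s=v_s\circ\gamma_s$ and $\|Dv_s\|_\infty\le2\eps$.

\begin{proposition}\label{prop:comm}
For every Lipschitz $\tau$ with $\eps=\|D\tau\|_\infty\le\frac12$,
\begin{align}
\|[W,L_\tau]f\|_{2,q}&\le C_q\eps\|f\|_q,&&1<q\le2,\label{eq:c1}\\
\|[W,\tL_\tau]f\|_{2,q}&\le C_q\eps\|f\|_{\Xb^q},&&1\le q\le2,\label{eq:c2}\\
\|[W_\lambda,\tL_\tau]f\|_1&\le C\eps\|f\|_1,&&\lambda\in\Lambda.\label{eq:c3}
\end{align}
\end{proposition}

\begin{proof}
By a change of variables, $L_sW_\lambda\tL_s^{-1}$ has kernel $\psi_\lambda(\gamma_s(x)-\gamma_s(y))$. The derivative of this kernel in $s$ is the kernel of $L_s\theta_\lambda^{v_s}\tL_s^{-1}$. Therefore
\[
\Theta:=L_\tau W\tL_\tau^{-1}-W=\int_0^1L_s\theta^{v_s}\tL_s^{-1}\,ds .
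\]
Lemma \ref{lem:field} gives $\|\Theta f\|_{2,q}\le C_q\eps\|f\|_{\Xb^q}$ and $\|\Theta_\lambda f\|_1\le C\eps\|f\|_1$. Since $L_\tau W=(W+\Theta)\tL_\tau$, we have
\begin{equation}\label{eq:split}
L_\tau W-WL_\tau=W(\Jc-1)L_\tau+\Theta\tL_\tau,\qquad\tL_\tau W-W\tL_\tau=(\Jc-1)W\tL_\tau+\Jc\Theta\tL_\tau .
\end{equation}
All three estimates now follow from $|\Jc-1|\le C\eps$.
\end{proof}

\section{Energy Propagation}

In this section we assume \eqref{eq:LP}. By \eqref{eq:energy}, every layer carries the full energy of $f$. We show that the energy in a given octave is nevertheless summable over all layers. Let
\[
\omega_f(a)=\sup_{|h|\le a}\|f(\cdot+h)-f\|_2 ,
\]
and recall that $\omega_f(\kappa a)\le(1+\kappa)\omega_f(a)$ for $\kappa>0$.

\begin{theorem}\label{thm:occ}
For all $f\in\Lb^2(\R^n)$ and $j\in\Z$,
\[
\sum_{k=0}^\infty\|P_jU^kf\|_{2,2}^2\le C\,\omega_f(2^{-j})^2\le4C\|f\|_2^2 .
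\]
\end{theorem}

\begin{proof}
Assume $f\ne0$, so that $\omega_f>0$. Put $\Rc_k=\int_{\Lambda^k}R_{U[p]f}\,dp$. For every $g\in\Lb^2$ we have $R_{|g|}\ge R_g$ pointwise, and $\int_\Lambda R_{W_\lambda g}\,d\lambda=R_g$ by \eqref{eq:LP}. Thus
\begin{equation}\label{eq:D}
\Dc_{k+1}:=\Rc_{k+1}-\Rc_k=\int_{\Lambda^k}\int_\Lambda\left(R_{|W_\lambda U[p]f|}-R_{W_\lambda U[p]f}\right)d\lambda\,dp
\end{equation}
has a nonnegative integrand. Since $R_f\le\Rc_k\le\|f\|_2^2$ and $\|f\|_2^2-R_f(h)=\frac12\|f(\cdot+h)-f\|_2^2$,
\begin{equation}\label{eq:gain}
\sum_{k\ge1}\Dc_k(h)\le\omega_f(|h|)^2,\qquad\Rc_k(0)-\Rc_k(h)\le\omega_f(|h|)^2 .
\end{equation}
For $\xi\in\mathcal A_j$, the average of $1-\cos(h\cdot\xi)$ over $|h|\le2^{-j}$ is bounded below. The second inequality in \eqref{eq:gain} therefore bounds each single term of the series in the theorem by $C\omega_f(2^{-j})^2$.

Fix $m\geq1$ and define
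\[
d\sigma(\xi)=(2\pi)^{-n}\sum_{k=1}^m\int_{\Lambda^k}\big|\widehat{U[p]f}(\xi)\big|^2\,dp\,d\xi,\qquad\Omega=\sup_{j\in\Z}\frac{\sigma(\mathcal A_j)}{\omega_f(2^{-j})^2}.
\]
We have just seen that $\Omega<\infty$. It suffices to bound $\Omega$ independently of $m$ and $f$. Replacing $f$ by $af(2^l\cdot)$, with $a>0$ and $l\in\Z$, does not change $\Omega$. We may thus assume that $\omega_f(1)=1$ and $\sigma(\mathcal A_0)\ge\Omega/2$. Then
\begin{equation}\label{eq:env}
\sigma(\mathcal A_j)\le\Omega(1+2^{-j})^2,\qquad\sum_{k\ge1}\Dc_k(h)\le(1+|h|)^2 .
\end{equation}
Let $N=n+1$, write $\rho^{*N}$ for the $N$-fold convolution power of $\rho$, and set
\[
F(h)=\sum_{k=1}^m\rho^{*N}*\Rc_k(h)=\int\cos(h\cdot\xi)\,\widehat\rho(\xi)^N\,d\sigma(\xi).
\]

We first bound $F$ from below. For $k\ge1$, let $\Rc_{k,i}=\int_{\Lambda^k\times B^i}R_{U[p]f}\,dp$. This function is nonnegative because $U[p]f\ge0$. If $g$ is real, then $|\widehat g|^2$ is even, so $\int_BR_{W_\lambda g}\,d\lambda=\rho*R_g$. Restricting the integral in \eqref{eq:D} to $\Lambda^k\times B^i$ gives
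\[
\Rc_{k,i}=\rho*\Rc_{k,i-1}+\Dc_{k,i},\qquad0\le\Dc_{k,i}\le\Dc_{k+i}.
\]
Iterating from $\Rc_{k,0}=\Rc_k$, we obtain
\[
0\le\Rc_{k,N}=\rho^{*N}*\Rc_k+\sum_{i=1}^N\rho^{*(N-i)}*\Dc_{k,i}.
\]
Sum over $1\le k\le m$, and use \eqref{eq:rho} and \eqref{eq:env}. The result is
\begin{equation}\label{eq:Flow}
F(h)\ge-C(1+|h|)^2\qquad\text{for all }h\in\R^n .
\end{equation}
The same two displays give $F(0)\ge2^{-N-1}\Omega$ and $|\nabla F|\le\int|\xi|\widehat\rho^{\,N}d\sigma\le C\Omega$. Hence $F\ge2^{-N-2}\Omega$ on a ball of fixed radius about the origin. Using \eqref{eq:Flow} outside this ball, we find a constant $c_2>0$ such that
\[
\int F(h)e^{-|h|^2/a^2}\,dh\ge c_2\Omega-Ca^{n+2}\qquad\text{for all }a\ge1 .
\]

On the other hand, $\int_{\mathcal A_j}\widehat\rho^{\,N}d\sigma\le C\Omega\,2^{2nj}$ for all $j$, again by \eqref{eq:rho} and \eqref{eq:env}. Thus
\[
\int F(h)e^{-|h|^2/a^2}\,dh=\pi^{n/2}a^n\int e^{-a^2|\xi|^2/4}\,\widehat\rho^{\,N}d\sigma\le C\Omega a^n\sum_j2^{2nj}e^{-a^24^j/4}\le C\Omega a^{-n}.
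\]
Fix $a$ so large that the right side is at most $c_2\Omega/2$. Then $\Omega\le2Ca^{n+2}/c_2$, as required.
\end{proof}

\begin{corollary}\label{cor:decay}
For $0<s<1$, there are $C_s>0$ and $\vartheta_s<1$ such that for all $f\in\Lb^2\cap\dot H^s$,
\[
a_k:=\int_{\Lambda^k}\|U[p]f\|_{\dot H^s}^2\,dp\le C_s\vartheta_s^{\,k}\|f\|_{\dot H^s}^2 .
\]
\end{corollary}

\begin{proof}
Since $\omega_f(a)^2\le C\int\min(1,a^2|\xi|^2)|\widehat f|^2$, we have $\sum_j4^{js}\omega_f(2^{-j})^2\le C_s\|f\|_{\dot H^s}^2$. Theorem \ref{thm:occ} then gives $\sum_{i\ge0}a_i\le C_sa_0$, where we may take $C_s>1$. Apply this to each $U[p]f$ with $p\in\Lambda^k$, and integrate. For $T_k=\sum_{i\ge k}a_i$, we get $T_k\le C_s(T_k-T_{k+1})$. Hence $a_k\le T_k\le(1-1/C_s)^kC_sa_0$.
\end{proof}

\section{Stability to Dilations}

We continue to assume \eqref{eq:LP}, and write $D_cf(x)=f((1-c)x)$. We will show that the stability constant for $D_c$ is at least of order $\sqrt m$. By \eqref{eq:energy}, $(S_2^mf)^2$ is a probability density on paths when $\|f\|_2=1$. If $f$ is a lacunary Riesz product, a random path splits into nearly independent blocks, one for each factor. A dilation biases every block by an amount of order $c$, and about $c^{-2}$ blocks suffice to detect the bias.

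Let $\Pc=\bigcup_{k\ge0}\Lambda^k$, where the empty path has measure one, and let $|p|$ be the length of $p$. For $\omega\ne0$, put
\[
g(x)=\sqrt{2/3}\,(1+\cos(\omega\cdot x)).
\]
Then $U[p]g(x)=g_p(\omega\cdot x)$, where $g_p\ge0$ is Lipschitz and $2\pi$-periodic. We write $\langle\cdot\rangle$ for the mean over a period, so that $\langle g^2\rangle=1$. The next lemma is a periodic version of the Nash type argument in \cite{getter}.

\begin{lemma}\label{lem:block}
The measure $d\pi_\omega(p)=\langle g_p\rangle^2\,dp$ is a probability measure on $\Pc$, and $\int|p|\,d\pi_\omega\le17$. The set of nonempty paths with first entry in $B$ has probability $\widehat\rho(\omega)/3$.
\end{lemma}

\begin{proof}
Let $e_k=\int_{\Lambda^k}\langle g_p^2\rangle\,dp$. Parseval's identity and \eqref{eq:LP} give
\begin{equation}\label{eq:per}
\int_\Lambda\langle g_{(p,\lambda)}^2\rangle\,d\lambda=\langle g_p^2\rangle-\langle g_p\rangle^2,\qquad\int_\Lambda\langle|g_{(p,\lambda)}'|^2\rangle\,d\lambda\le\langle|g_p'|^2\rangle ,
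\end{equation}
where the inequality uses $\big||u|'\big|\le|u'|$. Hence $e_k-e_{k+1}=\pi_\omega(\Lambda^k)$, $e_k\le1$, and $\int_{\Lambda^k}\langle|g_p'|^2\rangle\,dp\le1$.

Every Fourier coefficient of $g_p$ is at most $\langle g_p\rangle$ in modulus. Splitting the Fourier series at frequency $M\ge1$ gives
\[
e_k\le3M(e_k-e_{k+1})+M^{-2}.
\]
If $e_k>0$, the choice $M=\sqrt{2/e_k}$ yields $e_k\le12\sqrt2\,(\sqrt{e_k}-\sqrt{e_{k+1}})$. Thus $\sum_ke_k\le17$. It follows that $e_k\to0$ and $\pi_\omega(|p|\ge k)=e_k$, which proves the first two claims. Telescoping \eqref{eq:per} over the paths that begin in $B$ shows that their total probability is $\int_B\langle|g*\psi_\lambda|^2\rangle\,d\lambda=\widehat\rho(\omega)/3$.
\end{proof}

Fix an integer $K\ge1$ and a nonnegative $h\in C_c^\infty$ with $\|h\|_2=1$. For positive integers $N$, define
\[
f_N(x)=h(x)\prod_{i=1}^Kg(2^{iN}x).
\]
Let $ap$ denote the path $p$ with all scales multiplied by $a$. For $\pb=(p_1,\dots,p_K)\in\Pc^K$, let $\iota_N\pb$ be the concatenation of $2^{-KN}p_K,\dots,2^{-N}p_1$, in that order.

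\begin{lemma}\label{lem:riesz}
As $N\to\infty$, we have $\|f_N\|_2\to1$. For every $\pb\in\Pc^K$ and $\varphi\in W^{1,1}$,
\[
(U[\iota_N\pb]f_N)*\varphi\longrightarrow\left(\prod_{i=1}^K\langle g_{p_i}\rangle\right)h*\varphi\qquad\text{in }\Lb^2 .
\]
\end{lemma}

\begin{proof}
The first claim follows by expanding $\prod_ig(2^{iN}x)^2$ into exponentials and using the Riemann-Lebesgue lemma.

For the second, let $u$ be a continuous $2\pi$-periodic function of $\omega\cdot x$, let $H\in W^{1,2}$, and let $M$ be a power of two. Then
\begin{align}
\|(u(M\cdot)H)*\psi_{M^{-1}\lambda}-(u*\psi_\lambda)(M\cdot)H\|_2&\le C_{u,\lambda}M^{-1}\|\nabla H\|_2,\label{eq:freeze}\\
\|((u(M\cdot)-\langle u\rangle)H)*\varphi\|_2&\le C_uM^{-1}\left(\|\nabla\varphi\|_1\|H\|_2+\|\varphi\|_1\|\nabla H\|_2\right).\label{eq:avg}
\end{align}
The bound \eqref{eq:freeze} follows from $\|H(\cdot-y)-H\|_2\le|y|\,\|\nabla H\|_2$. For \eqref{eq:avg}, write $u-\langle u\rangle$ as the divergence of a bounded field and integrate by parts.

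Put $H_i=h\prod_{l\le i}g(2^{lN}\cdot)$. Then $H_i\ge0$, $\|H_i\|_2=O(1)$, and $\|\nabla H_i\|_2=O(2^{iN})$. Let $F_i$ be the result of propagating $f_N$ along the blocks $K,\dots,i+1$, and let $b_i=\prod_{l>i}\langle g_{p_l}\rangle$. We prove by downward induction on $i$ that
\begin{equation}\label{eq:ind}
\|(F_i-b_iH_i)*\varphi_N\|_2\to0\quad\text{whenever }\|\varphi_N\|_1=O(1)\text{ and }\|\nabla\varphi_N\|_1=O(2^{iN}).
\end{equation}
This is trivial for $i=K$, and the case $i=0$ is the lemma.

Assume \eqref{eq:ind} for some $i\ge1$. Put $M=2^{iN}$ and
\[
Y_N=F_{i-1}-b_i\,(U[p_i]g)(M\cdot)\,H_{i-1}.
\]
If $p_i$ is empty, then $Y_N=F_i-b_iH_i$. Otherwise, apply \eqref{eq:ind} to the first wavelet of block $i$, and then apply \eqref{eq:freeze} with $H=H_{i-1}$ once for each entry of $p_i$. Since $H_{i-1}\ge0$ and the maps $U[\lambda]$ are uniformly Lipschitz on $\Lb^2$, this gives $\|Y_N\|_2\to0$. In both cases, $\|Y_N*\varphi_N\|_2\to0$ for every sequence $\varphi_N$ allowed at level $i-1$. By \eqref{eq:avg}, replacing $(U[p_i]g)(M\cdot)$ by its mean changes $Y_N*\varphi_N$ by $O(2^{-N})$. This proves \eqref{eq:ind} for $i-1$.
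\end{proof}

Fix $\tau_0\in C_c^\infty(\R^n;\R^n)$ with $\tau_0(x)=x$ for $|x|\le2$. If $0<c\|D\tau_0\|_\infty\le\frac12$, then $\mathrm{id}-c\tau_0$ is a bijection that maps $\{|x|\le2\}$ onto a set containing the unit ball. Hence $L_{c\tau_0}f=D_cf$ for every $f$ supported in the unit ball.

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:LP}. There are $c_0,c_1>0$ with the following property. For all $m\ge1$ and $0<c\le c_1$, there is a nonzero, nonnegative $f\in C_c^\infty$, supported in the unit ball, such that $L_{c\tau_0}f=D_cf$ and
\[
\|S_2^mf-S_2^mD_cf\|_{\Lb^2(\Lambda^m)}\ge c_0\min(1,c\sqrt m)\,\|f\|_2 .
\]
\end{theorem}

\begin{proof}
The function $\widehat\rho$ is $C^1$, vanishes at the origin, and is not identically zero. So there is $\omega$ with $\omega\cdot\nabla\widehat\rho(\omega)\ne0$. Put $\omega'=(1-c)\omega$. We can choose $\beta>0$ and $0<c_1\le(2n\|D\tau_0\|_\infty)^{-1}$ so that
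\[
|\widehat\rho(\omega)-\widehat\rho(\omega')|\ge3\beta c\qquad\text{for }0<c\le c_1 .
\]
Note that $(1-c)^{-n/2}\le\sqrt2$ in this range. Let $K=\lceil100/(\beta c)^2\rceil$, and let $h$ be supported in $|x|\le\frac12$. The function $f_N'=(1-c)^{n/2}D_cf_N$ has the same form as $f_N$, with $\omega'$ and $h'=(1-c)^{n/2}D_ch$ in place of $\omega$ and $h$.

Suppose first that $m>1700K$. Let $E\subset\Pc^K$ consist of those $\pb$ such that
\begin{itemize}
\item the fraction of the $p_i$ that begin in $B$ differs from $\widehat\rho(\omega)/3$ by less than $\beta c/2$,
\item $\sum_i|p_i|\le1700K$, and
\item all entries of all the $p_i$ lie in $B_R$.
\end{itemize}
Define $E'$ in the same way with $\omega'$. These sets are disjoint. By Lemma \ref{lem:block} and the inequalities of Chebyshev and Markov, each of the first two conditions fails with probability at most $0.01$. We can therefore fix $R$ so that $\pi_\omega^{\otimes K}(E)\ge0.97$ and $\int_{B_R}\|W_\lambda h\|_2^2\,d\lambda\ge0.99$, and likewise for $\omega'$, $E'$, and $h'$.

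Let $Z_N\subset\Lambda^m$ be the set of paths that begin with $(\iota_N\pb,\lambda)$ for some $\pb\in E$ and $\lambda\in B_R$. Define $Z_N'$ using $E'$. If $2^N>R^2$, the scale ranges $2^{-iN}[R^{-1},R]$, $0\le i\le K$, are disjoint. A path then determines $\pb$ and $\lambda$, so $Z_N\cap Z_N'=\emptyset$. Rescaling preserves $d\lambda$, and the entries after $\lambda$ can be integrated out by \eqref{eq:energy}. Thus
\[
\int_{Z_N}(S_2^mf_N)^2=\int_E\int_{B_R}\|(U[\iota_N\pb]f_N)*\psi_\lambda\|_2^2\,d\lambda\,d\pb .
\]
By Lemma \ref{lem:riesz} and Fatou's lemma, the lower limit of this quantity is at least $0.97\cdot0.99>0.96$. The same holds for $f_N'$ on $Z_N'$, and so $\limsup_N\int_{Z_N}(S_2^mf_N')^2\le0.04$. The triangle inequality in $\Lb^2(Z_N)$ gives
\begin{equation}\label{eq:half}
\liminf_{N\to\infty}\|S_2^mf_N-S_2^mD_cf_N\|_{\Lb^2(\Lambda^m)}\ge\sqrt{0.96}-\sqrt{2\cdot0.04}>\tfrac12 .
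\end{equation}
Hence, for a suitable $C_1$, we obtain the lower bound $\frac12\|f\|_2$ whenever $c_*:=\sqrt{C_1/m}\le c\le c_1$.

Now suppose that $c<c_*$ and $2c_*\le c_1$. Let $k$ be the least integer with $c':=1-(1-c)^k\ge c_*$. Then $c'\le2c_*$ and $k\le4c_*/c$. Take the function $f$ just constructed for $c'$. Since $D_{c'}=D_c^k$, one of the functions $u=D_c^if$, $0\le i<k$, satisfies
\[
\|S_2^mu-S_2^mD_cu\|_{\Lb^2(\Lambda^m)}\ge\frac{\|f\|_2}{2k}\ge\frac{c}{8\sqrt2\,c_*}\|u\|_2 .
\]
This $u$ is supported in the unit ball, so it has the required properties.

Finally, if $2c_*>c_1$, then $m$ is bounded by a constant. In this case any $f$ works, because \eqref{eq:energy} bounds the distance below by $\|D_cf\|_2-\|f\|_2\ge\frac c2\|f\|_2$.
\end{proof}

\section{Stability to Diffeomorphisms}

We now turn to upper bounds for general $\tau$. Let $d_k=U^kL_\tau f-L_\tau U^kf$, so that $d_0=0$. The modulus is a contraction that commutes with $L_\tau$, so pointwise
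\begin{equation}\label{eq:rec}
|d_{k+1}|\le\big|Wd_k+[W,L_\tau]U^kf\big| .
\end{equation}
By the triangle inequality and \eqref{eq:norm},
\begin{equation}\label{eq:out}
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\Lambda^m)}\le\|d_m\|_{2,q}+C\eps\|U^mf\|_{2,q}.
\end{equation}

\subsection{Stability to Lipschitz Deformations When $1<q\le2$}

\begin{theorem}\label{thm:lip}
Let $1<q\le2$. For every Lipschitz $\tau$ with $\|D\tau\|_\infty\le\frac12$, every $m\ge1$, and every $f\in\Lb^q(\R^n)$,
\[
\|S_q^mf-S_q^mL_\tau f\|_{\Lb^2(\Lambda^m)}\le C_q\,m\,M_q^{m-1}\,\|D\tau\|_\infty\|f\|_q .
\]
\end{theorem}

\begin{proof}
By induction, $\|U^kf\|_{2,q}\le M_q^k\|f\|_q$. Then \eqref{eq:rec} and \eqref{eq:c1} give
\[
\|d_{k+1}\|_{2,q}\le M_q\|d_k\|_{2,q}+C_q\eps M_q^k\|f\|_q .
\]
Hence $\|d_m\|_{2,q}\le C_qmM_q^{m-1}\eps\|f\|_q$, and \eqref{eq:out} finishes the proof.
\end{proof}

\subsection{Sharp Dependence on Depth When $q=2$}

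In this subsection we assume \eqref{eq:LP} and, as in \cite{mallat,nt}, that each $\widehat{\psi^r}$ is real. Then each $W_\lambda$ is self-adjoint. When \eqref{eq:rec} is squared, the cross term involves only $W^*[W,L_\tau]$. We first show that, to first order in $\tau$, this operator acts mainly on a limited range of octaves. Theorem \ref{thm:occ} then limits the number of layers on which it matters.

Given $0<a\le b$, define
\[
w_j=\min\left\{1,\ 2^j/a,\ (b/2^j)^{1/6}\right\},\qquad\|h\|_w^2=\sum_{j\in\Z}w_j^2\|P_jh\|_2^2 .
\]
Note that $w_{j\pm1}\le2w_j$ and $\sum_jw_j^2\le C\log(e+b/a)$.

\begin{lemma}\label{lem:drift}
Let $v$ be a $C^2$ vector field with $\|\Delta v\|_\infty\le\eps/a$, $\|Dv\|_\infty\le\eps$, and $\|D^2v\|_\infty\le\eps b$. Then $\|W^*\Gamma^vh\|_2\le C\eps\|h\|_w$ for all $h\in\Lb^2$.
\end{lemma}

\begin{proof}
Write $X=v\cdot\nabla$, $\Gamma_\lambda=\Gamma_\lambda^v$, and $Q=W^*\Gamma^v$. Subtracting $v(0)$ from $v$ does not change $\Gamma_\lambda=[X,W_\lambda]$. Together with Lemma \ref{lem:field}, this gives
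\begin{equation}\label{eq:lowmid}
\|Qh\|_2\le2(\eps/a)\|\nabla h\|_2,\qquad\|Qh\|_2\le C\eps\|h\|_2 .
\end{equation}
We claim that, in addition,
\begin{equation}\label{eq:high}
\|Qh\|_2\le C\eps(b/N)^{1/3}\|h\|_2\qquad\text{if }h=P_jh\text{ and }N=2^j\ge b .
\end{equation}
The lemma follows from these bounds. Indeed, apply the two parts of \eqref{eq:lowmid} to $\sum_{2^j<a}P_jh$ and to $\sum_{a\le2^j<b}P_jh$, respectively. By \eqref{eq:high} and Cauchy-Schwarz, the remaining terms contribute at most $C\eps\sum_{2^j\ge b}w_j^2\|P_jh\|_2\le C\eps\|h\|_w$.

To prove \eqref{eq:high}, let $\Pi_R=\int_{B_R}W_\lambda^2\,d\lambda$. Since the $\widehat{\psi^r}$ are real, \eqref{eq:LP} shows that $\Pi_R\to I$ strongly on $\Lb^2$ and on $W^{1,2}$. As $v$ is bounded,
\[
\int_{B_R}(W_\lambda\Gamma_\lambda+\Gamma_\lambda W_\lambda)h\,d\lambda=[X,\Pi_R]h\longrightarrow0 .
\]
Since $Qh=\lim_R\int_{B_R}W_\lambda\Gamma_\lambda h\,d\lambda$, it follows that
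\begin{equation}\label{eq:double}
2Qh=\lim_{R\to\infty}\int_{B_R}(W_\lambda\Gamma_\lambda-\Gamma_\lambda W_\lambda)h\,d\lambda .
\end{equation}
We split this integral at a scale $T$.

The integrand is $(2W_\lambda XW_\lambda-W_\lambda^2X-XW_\lambda^2)h$. After symmetrizing in the two convolution variables, its value at $x$ is
\[
\iint\psi_\lambda(y)\psi_\lambda(z)\big[v(x-y)+v(x-z)-v(x-y-z)-v(x)\big]\cdot\nabla h(x-y-z)\,dy\,dz .
\]
The bracket is at most $C\eps b|y||z|$ in modulus. So the integrand has norm at most $C\eps bt^2N\|h\|_2$, and the scales $t\le T$ contribute at most $C\eps bT^2N\|h\|_2$.

For $t>T$, we treat the two terms of \eqref{eq:double} separately. Lemma \ref{lem:field} and the decay of $\widehat{\psi^r}$ give $\|\Gamma_\lambda W_\lambda h\|_2\le C\eps(tN)^{-1}\|h\|_2$. The second term therefore contributes at most $C\eps(TN)^{-1}\|h\|_2$. For the first, write $h=\sum_i\partial_iH_i$ with $H_i=P_jH_i$ and $\|H_i\|_2\le\|h\|_2/N$. We have
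\[
\Gamma_\lambda^v\partial_iH_i=\partial_i\Gamma_\lambda^vH_i-\Gamma_\lambda^{\partial_iv}H_i .
\]
Using $\|W^*\|=1$, and applying Lemma \ref{lem:field} to $v$ and to $\partial_iv$, we get
\[
\left\|\int_{B_R\cap\{t>T\}}W_\lambda\Gamma_\lambda h\,d\lambda\right\|_2\le\left(\int_{t>T}\|\Gamma_\lambda h\|_2^2\,d\lambda\right)^{1/2}\le C\eps\left(\frac1T+b\right)\frac{\|h\|_2}N .
\]
Altogether, $\|Qh\|_2\le C\eps\left(bT^2N+(TN)^{-1}+b/N\right)\|h\|_2$. Choosing $TN=(N/b)^{1/3}$ proves \eqref{eq:high}.
\end{proof}

\begin{theorem}\label{thm:depth}
Assume \eqref{eq:LP}, and that each $\widehat{\psi^r}$ is real. Let $\tau\in C^2$ be nonconstant, with $\tau$ and $D^2\tau$ bounded and $\|D\tau\|_\infty\le\frac12$. Put
\[
\ell(\tau)=\log\left(e+\frac{\|\Delta\tau\|_\infty\|D^2\tau\|_\infty}{\|D\tau\|_\infty^2}\right).
\]
Then for every $m\ge1$ and $f\in\Lb^2(\R^n)$,
\[
\|S_2^mf-S_2^mL_\tau f\|_{\Lb^2(\Lambda^m)}\le C\sqrt{m\,\ell(\tau)}\;\|D\tau\|_\infty\|f\|_2\le C'\sqrt m\;\mathcal K(\tau)\|f\|_2 .
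\]
\end{theorem}

\begin{proof}
The second inequality follows from $\ell(\tau)\ge1$ and $\log(e+xy)\le\log(e+x)+y$, with $x=\|\Delta\tau\|_\infty/\eps$ and $y=\|D^2\tau\|_\infty/\eps$. For the first, we may assume $m\eps^2\le1$, since by \eqref{eq:energy} the left side is always at most $C\|f\|_2$.

Take $a=\eps/\|\Delta\tau\|_\infty$ and $b=\max(a,\|D^2\tau\|_\infty/\eps)$, so that $\sum_jw_j^2\le C\ell(\tau)$. Since
\[
Dv_s=-\big(D\tau\,(I-sD\tau)^{-1}\big)\circ\gamma_s^{-1},
\]
the fields $v_s$ satisfy the hypotheses of Lemma \ref{lem:drift} up to a constant factor. We claim that
\begin{equation}\label{eq:cross}
\|W^*[W,L_\tau]u\|_2\le C\eps\|u\|_w+C\eps^2\|u\|_2\qquad\text{for all }u\in\Lb^2 .
\end{equation}

By density, we may assume $u\in C_c^1$. Let $u_s=L_s^{-1}L_\tau u$. Then $\partial_su_s=-v_s\cdot\nabla u_s$, and so $\partial_s(L_sW_\lambda u_s)=L_s\Gamma_\lambda^{v_s}u_s$. Integrating in $s$ gives
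\[
[W,L_\tau]u=-\int_0^1L_s\Gamma^{v_s}u_s\,ds .
\]
The adjoint of $W^*L_s-L_sW^*$ is $\tL_s^{-1}[W,\tL_s]\tL_s^{-1}$, which has norm at most $C\eps$ by \eqref{eq:c2}. We may therefore move $W^*$ past $L_s$ and apply Lemmas \ref{lem:field} and \ref{lem:drift}:
\[
\|W^*[W,L_\tau]u\|_2\le C\eps\sup_{0\le s\le1}\|u_s\|_w+C\eps^2\|u\|_2 .
\]
Now $u_s=L_{\tau_s}u$, where $\tau_s=(1-s)\tau\circ\gamma_s^{-1}$ and $\|D\tau_s\|_\infty\le(1-s)\eps/(1-s\eps)\le\eps$. Choose a Schwartz function $\chi$ with $\widehat\chi=1$ on $\mathcal A_0$ and $\widehat\chi$ supported in $\frac12\le|\xi|\le4$. Put $\chi_j=2^{jn}\chi(2^j\cdot)$. Since $w_j\le1$, the estimate \eqref{eq:c1} for the dyadic wavelet $\chi$ gives
\[
\|u_s\|_w\le\Big(\sum_jw_j^2\|\chi_j*L_{\tau_s}u\|_2^2\Big)^{1/2}\le C\Big(\sum_jw_j^2\|\chi_j*u\|_2^2\Big)^{1/2}+C\eps\|u\|_2\le C\|u\|_w+C\eps\|u\|_2 .
\]
This proves \eqref{eq:cross}.

Let $y_k=\|W^*[W,L_\tau]U^kf\|_{2,2}$. By \eqref{eq:cross}, Cauchy-Schwarz, and Theorem \ref{thm:occ},
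\[
\sum_{k<m}y_k\le C\eps\sqrt m\,\Big(\sum_jw_j^2\sum_{k<m}\|P_jU^kf\|_{2,2}^2\Big)^{1/2}+Cm\eps^2\|f\|_2\le C\eps\sqrt{m\,\ell(\tau)}\,\|f\|_2 ,
\]
where we used $m\eps^2\le\sqrt m\,\eps$. Squaring \eqref{eq:rec}, and using \eqref{eq:c1} and the fact that $W$ is an isometry, we obtain
\[
\|d_{k+1}\|_{2,2}^2\le\|d_k\|_{2,2}^2+2y_k\|d_k\|_{2,2}+C\eps^2\|f\|_2^2 .
\]
Thus $d=\max_{k\le m}\|d_k\|_{2,2}$ satisfies $d^2\le2d\sum_{k<m}y_k+Cm\eps^2\|f\|_2^2$. It follows that
\[
d\le2\sum_{k<m}y_k+C\sqrt m\,\eps\|f\|_2 ,
\]
and \eqref{eq:out} completes the proof.
\end{proof}

\begin{corollary}\label{cor:sharp}
Under the assumptions of Theorem \ref{thm:depth} on the wavelets, let $\tau=c\tau_0$ or $\tau(x)=cx$. Then, uniformly in $m\ge1$ and $0<c\le c_1$,
\[
\sup_{\|f\|_2=1}\|S_2^mf-S_2^mL_\tau f\|_{\Lb^2(\Lambda^m)}\asymp\min(1,c\sqrt m).
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem \ref{thm:lower}. The upper bound for $c\tau_0$ follows from \eqref{eq:energy} and Theorem \ref{thm:depth}, because $\ell(c\tau_0)=\ell(\tau_0)$. If $f$ has compact support, then $D_cf=L_{cR\tau_0(\cdot/R)}f$ for large $R$. Neither $\ell$ nor the Lipschitz constant of this field depends on $R$, so the same bound holds for $D_c$. It extends to all $f$ because $S_2^m$ is nonexpansive.
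\end{proof}

\subsection{Stability to Diffeomorphisms When $q=1$}

If $g\in\Lb^1$, continuity of translations in $\Lb^1$ gives $\|g*\psi_\lambda-(\int g)\psi_\lambda\|_1\to0$ as $t\to\infty$. Hence
\begin{equation}\label{eq:coarse}
\lim_{t\to\infty}\|g*\psi_{(t,r)}\|_1=\Big|\int g\,\Big|\,\|\psi^r\|_1 .
\end{equation}

\begin{remark}
Applying \eqref{eq:coarse} to $g=U[p]f\ge0$ shows that $\|S_1^mf\|_{\Lb^2(\Lambda^m)}=\infty$ for $m\ge2$, unless $Wf=0$. Thus \cite[Theorem 6]{chl} holds only for $m=1$. Its induction step identifies the square functions of $u$ and $|u|$, which differ in general.
\end{remark}

For this reason we also use the following norm, which is the norm of \cite{chl} when $m=1$:
\[
\|F\|_*^2=\int_\Lambda\operatorname*{ess\,sup}_{\lambda_2,\dots,\lambda_m}|F(\lambda_1,\dots,\lambda_m)|^2\,d\lambda_1 .
\]

\begin{theorem}\label{thm:one}
Let $\tau$ be Lipschitz with $\|D\tau\|_\infty\le\frac12$, and let $A_1=\sup_r\|\psi^r\|_1$.
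\begin{enumerate}
\item[(i)] If $\det(I-D\tau)$ is not almost everywhere constant, there is $f\in C_c^\infty\cap\Hb^1$ such that $\|S_1^mf-S_1^mL_\tau f\|_{\Lb^2(\Lambda^m)}=\infty$ for every $m\ge1$.
\item[(ii)] For all $f\in\Hb^1$ and $m\ge1$, we have $\|S_1^mf\|_*\le M_1A_1^{m-1}\|f\|_{\Hb^1}$ and
\[
\|S_1^mf-S_1^m\tL_\tau f\|_*\le C\,m\,A_1^{m-1}\|D\tau\|_\infty\|f\|_{\Hb^1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $\int L_\tau f=\int f/(\Jc\circ\gamma_1^{-1})$. Since $\Jc$ is not constant, there is $f\in C_c^\infty$ with $\int f=0$ and $\int L_\tau f\ne0$. Such an $f$ lies in $\Hb^1$. Let $F_m=S_1^mL_\tau f-S_1^mf$. By \eqref{eq:coarse}, $F_1(t,r)$ has a nonzero limit as $t\to\infty$, so $F_1\notin\Lb^2(\Lambda)$. Also by \eqref{eq:coarse}, $F_{m+1}(p,(t,r))\to\|\psi^r\|_1F_m(p)$. If $F_m\ne0$ on a set of positive measure, it follows that $F_{m+1}\notin\Lb^2(\Lambda^{m+1})$.

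(ii) For $p=(\lambda_1,\dots,\lambda_k)$, Young's inequality gives $\|U[p]f\|_1\le A_1^{k-1}\|W_{\lambda_1}f\|_1$, which proves the first bound. Let $d[p]=U[p]\tL_\tau f-\tL_\tau U[p]f$. By \eqref{eq:c3},
\[
\|d[(p,\lambda)]\|_1\le A_1\|d[p]\|_1+C\eps\|U[p]f\|_1 .
\]
Since $\tL_\tau$ is an isometry of $\Lb^1$, induction gives, for $p\in\Lambda^m$,
\[
|S_1^mf(p)-S_1^m\tL_\tau f(p)|\le\|d[p]\|_1\le A_1^{m-1}\|[W_{\lambda_1},\tL_\tau]f\|_1+C(m-1)A_1^{m-2}\eps\|W_{\lambda_1}f\|_1 .
\]
Take the $\Lb^2$ norm in $\lambda_1$ and use \eqref{eq:c2}.
\end{proof}

\section{Rotations and Windows}

\subsection{Rotation Equivariant and Invariant Representations}

Take $G=\mathrm{SO}(n)$ with Haar measure, and $\psi^r(x)=\psi(r^{-1}x)$. Then $S_q^m$ is the rotation equivariant transform of \cite[Section 6]{chl}, and all the results above apply to it. A rotation invariant transform that retains relative angles is
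\[
\mathscr S_q^mf(t_1,\dots,t_m,r_2,\dots,r_m)=\left(\int_GS_q^mf\big((t_1,r),(t_2,rr_2),\dots,(t_m,rr_m)\big)^2\,d\mu(r)\right)^{1/2}.
\]
By the triangle inequality in $\Lb^2(G)$ and the invariance of $\mu$, the $\Lb^2$ distance between $\mathscr S_q^mf$ and $\mathscr S_q^mg$ is at most that between $S_q^mf$ and $S_q^mg$. Theorems \ref{thm:lip} and \ref{thm:depth} therefore hold for $\mathscr S_q^m$ as well.

\subsection{The Windowed Scattering Transform}

We return to a general $G$, with dyadic scales. Let $\phi\in C^1$ satisfy $|\phi(x)|+|\nabla\phi(x)|\le A(1+|x|)^{-n-3}$ and
\[
|\widehat\phi(\xi)|^2+\int_{t<1}|\widehat\psi_\lambda(\xi)|^2\,d\lambda=1\qquad\text{for all }\xi .
\]
Rescaling shows that \eqref{eq:LP} holds. Let $A_J$ be convolution with $2^{-nJ}\phi(2^{-J}\cdot)$. Let $\Pc_J$ be the set of paths whose scales are all less than $2^J$, and let $U_J^kf$ be the restriction of $U^kf$ to such paths. The windowed transform and Mallat's mixed norm are given by
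\[
S_Jf=(A_JU_J^kf)_{k\ge0},\qquad\|S_Jf\|^2=\sum_{k\ge0}\|A_JU_J^kf\|_{2,2}^2,\qquad\mathcal N_J(f)=\sum_{k\ge0}\|U_J^kf\|_{2,2}.
\]
The map $V_J=(A_J,(W_\lambda)_{t<2^J})$ is an isometry, so $\|S_Jf\|\le\|f\|_2$.

\begin{theorem}\label{thm:window}
Let $J\in\Z$. The following hold with constants independent of $J$.
\begin{enumerate}
\item[(i)] For every bounded Lipschitz $\tau$ with $\|D\tau\|_\infty\le\frac12$,
\[
\|S_JL_\tau f-S_Jf\|\le C\left(2^{-J}\|\tau\|_\infty+\|D\tau\|_\infty\right)\mathcal N_J(f).
\]
\item[(ii)] For $0<s<1$ and $f\ne0$,
\[
\mathcal N_J(f)\le C_s\|f\|_2\log\left(e+2^{Js}\|f\|_{\dot H^s}/\|f\|_2\right).
\]
In particular, $\mathcal N_J(f)\le C\log(e+2^JR)\|f\|_2$ if $\widehat f$ is supported in $|\xi|\le R$.
\item[(iii)] There is a field $\tau_J\in C_c^\infty$ such that, for every $0<c\le c_1$, some nonzero, nonnegative $f\in C_c^\infty$ satisfies
\[
\|S_JL_{c\tau_J}f-S_Jf\|\ge\tfrac12\|f\|_2 .
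\]
In particular, \eqref{eq:ideal} is false.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first identity in \eqref{eq:split} holds with $A_J$ in place of $W$. The corresponding operator $\Theta$ is bounded by $C\eps$ on $\Lb^2$ by Young's inequality, which needs no cancellation. Together with \eqref{eq:c1}, this gives $\|[V_J,L_\tau]\|\le C\eps$. Put
\[
d_k=U_J^kL_\tau f-L_\tau U_J^kf,\qquad b_k=A_JU_J^kL_\tau f-L_\tau A_JU_J^kf .
\]
As in \eqref{eq:rec},
\[
\left(\|d_{k+1}\|_{2,2}^2+\|b_k\|_{2,2}^2\right)^{1/2}\le\|d_k\|_{2,2}+C\eps\|U_J^kf\|_{2,2}.
\]
Hence $z_k=(\|d_k\|_{2,2}^2+\sum_{i<k}\|b_i\|_{2,2}^2)^{1/2}$ satisfies $z_{k+1}\le z_k+C\eps\|U_J^kf\|_{2,2}$. As in \cite{mallat}, summing gives $\|S_JL_\tau f-L_\tau S_Jf\|\le C\eps\mathcal N_J(f)$. Finally,
\[
L_\tau A_Ju-A_Ju=-\int_0^1\tau\cdot L_s\nabla A_Ju\,ds
\]
has norm at most $C2^{-J}\|\tau\|_\infty\|u\|_2$. So $\|L_\tau S_Jf-S_Jf\|\le C2^{-J}\|\tau\|_\infty\mathcal N_J(f)$.

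(ii) We have $\int_{t<2^J}|\widehat\psi_\lambda(\xi)|^2\,d\lambda\le C\min(1,|2^J\xi|^2)\le C|2^J\xi|^{2s}$. By Corollary \ref{cor:decay},
\[
\|U_J^{k+1}f\|_{2,2}\le\min\left(\|f\|_2,\ C_s\vartheta_s^{k/2}2^{Js}\|f\|_{\dot H^s}\right).
\]
Summing over $k$ gives the claim.

(iii) We repeat the first part of the proof of Theorem \ref{thm:lower} with a wider $h$. Since $|\widehat\phi(0)|=1$, a sufficiently wide normalized bump $h$, supported in $|x|\le a$, satisfies $\|A_Jh\|_2^2\ge0.99$ and $\|A_Jh'\|_2^2\ge0.99$ for all $0<c\le c_1$. Put $\tau_J=a\tau_0(\cdot/a)$, so that $L_{c\tau_J}f_N=D_cf_N$.

For large $N$, the map $\iota_N$ is injective on $E\cup E'$ and takes values in $\Pc_J$. By Lemma \ref{lem:riesz} and Fatou's lemma, the energy of $S_Jf_N$ on $\iota_NE$ has lower limit at least $0.96$. The same holds for $S_Jf_N'$ on $\iota_NE'$. Since $\|S_Jf_N'\|\le\|f_N'\|_2\to1$, the energy of $S_Jf_N'$ on $\iota_NE$ has upper limit at most $0.04$. We conclude as in \eqref{eq:half}. The right side of \eqref{eq:ideal} for $\tau=c\tau_J$ is $O(c)\|f\|_2$, so \eqref{eq:ideal} fails as $c\to0$.
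\end{proof}

\section{Conclusion}

At any fixed depth and for $1<q\le2$, the Lipschitz constant of a deformation is enough to control the nonwindowed scattering transform. For $q=1$, this fails for $L_\tau$ and holds for the mass preserving action in the norm $\|\cdot\|_*$. For $q=2$, $C^2$ deformations, and Littlewood-Paley wavelets with real Fourier transform, the optimal constant has order $\sqrt m$. The examples that force this growth also rule out a uniform $\Lb^2$ bound for the full windowed transform.

One gap remains. If the cost is $\|D\tau\|_\infty$ alone, then for $q=2$ and Littlewood-Paley wavelets our results place the best constant between multiples of $\sqrt m$ and $m$. We do not know whether the factor $\sqrt{\ell(\tau)}$ in Theorem \ref{thm:depth} can be removed.

\end{document}
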